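\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dto}{\overset{\mathrm{D}}{\longrightarrow}}
\newcommand{\deq}{\overset{\mathrm{D}}{=}}

\begin{document}

\title{Randomly Weighted Self-normalized L\'evy Processes\\ via the Laplace Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Multiply the jumps of a driftless subordinator $V_t$ by i.i.d.\ marks and call their sum $U_t$. Kevei and Mason determined when $U_t/V_t$ converges in distribution at $0$ or at $\infty$. They also proved that its subsequential limits are continuous for every nondegenerate integrable mark exactly when $V_t$ is in the centered Feller class. We give short proofs of both theorems from one function, $\rho(u)=u\Phi'(u)/\Phi(u)$, where $\Phi$ is the Laplace exponent of $V_t$. The ratio converges when $\rho$ does, and its limits are all continuous when $\rho$ stays away from $0$ and $1$. The first theorem is obtained for all marks of finite variance, with a necessary correction in the degenerate case.

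\textit{AMS Subject Classification:} MSC 60G51; MSC 60F05.

\textit{Keywords:} subordinator; Laplace exponent; centered Feller class; self-normalization.
\end{abstract}

\section{Introduction and statements of the two theorems}

Let $\Lambda\neq0$ be a measure on $(0,\infty)$ with $\int\min(1,y)\Lambda(\dd y)<\infty$, and let $X$ be a random variable with $E|X|<\infty$. Write $\oL(x)=\Lambda(x,\infty)$, $I(x)=\int_0^x\oL(y)\,\dd y$ and
\[
\Phi(u)=\int_0^\infty(1-e^{-uy})\Lambda(\dd y),\qquad
\Psi(\theta)=\int_0^\infty(1-e^{\ii\theta y})\Lambda(\dd y).
\]
We study the L\'evy process $(U_t,V_t)$, $t\ge0$, defined by
\begin{equation}\label{cf}
E\exp(\ii\theta_1U_t+\ii\theta_2V_t)=\exp\{-tE\Psi(\theta_1X+\theta_2)\}.
\end{equation}
Thus $V_t$ is a driftless subordinator with $Ee^{-uV_t}=e^{-t\Phi(u)}$, and $U_t$ arises when each of its jumps is multiplied by an independent copy of $X$. Put $T_t=U_t/V_t$, where $0/0:=0$. The class of nondegenerate integrable $X$ is denoted by $\mathcal X$.

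To treat small and large times together we fix $\ell\in\{0,\infty\}$ and let $t\to\ell$, reading $1/0=\infty$ and $1/\infty=0$. As in \cite{KM13}, we assume $\oL(0+)=\infty$ when $\ell=0$. In both cases, then, $P\{V_t=0\}=e^{-t\oL(0+)}\to0$. The process $V_t$ is in the \textit{centered Feller class} at $\ell$ if there is a function $B(t)>0$ such that every sequence $t_k\to\ell$ has a subsequence along which $V_{t_k}/B(t_k)$ converges in distribution to a finite nondegenerate random variable.

The subject began with the ratios $\sum_{j\le n}X_jY_j/\sum_{j\le n}Y_j$ for i.i.d.\ weights $Y_j\geq 0$. Breiman \cite{Br} found their limit laws. He conjectured that a nondegenerate limit for a single $X\in\mathcal X$ forces the weights to have a regularly varying tail. Mason and Zinn \cite{MZ} proved this when $E|X|^p<\infty$ for some $p>2$, and Kevei and Mason \cite{KM16} for a larger class that includes finite variance. According to Pavlenkov \cite{Pa}, a 2026 preprint of Lenzi, which we have not seen, claims the full conjecture for these sums. Subsequential limits of the sums are studied in \cite{KM12} and \cite{Pa}.

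The continuous time theory is due to Kevei and Mason \cite{KM13}, and our aim is to reprove their two main theorems. The proofs are built on the function
\[
\rho(u)=\frac{u\Phi'(u)}{\Phi(u)}\in(0,1],\qquad u>0.
\]

\begin{theorem}\label{T1}
Let $X\in\mathcal X$ and $EX^2<\infty$. Then $T_t$ converges in distribution as $t\to\ell$ if and only if $\rho(u)$ has a limit $\beta\in[0,1]$ as $u\to1/\ell$. The limit $T$ then satisfies
\begin{equation}\label{second}
ET^2=(EX)^2+(1-\beta)\Var X,
\end{equation}
so that $(EX)^2\le ET^2\le EX^2$. Moreover:

(i) $T_t\dto T$ with $(EX)^2<ET^2<EX^2$ if and only if $\oL$ is regularly varying at $\ell$ with index $-\beta\in(-1,0)$. In that case, for all real $x$,
\begin{equation}\label{cdf}
P\{T\le x\}=\frac12+\frac1{\pi\beta}\arctan\left[\frac{E\big(|x-X|^\beta\sgn(x-X)\big)}{E|x-X|^\beta}\tan\frac{\pi\beta}2\right].
\end{equation}

(ii) $T_t\dto T$ with $ET^2=EX^2$ if and only if $\oL$ is slowly varying at $\ell$. In that case $T\deq X$.

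(iii) $T_t\dto T$ with $ET^2=(EX)^2$ if and only if $I$ is slowly varying at $\ell$. In that case $T=EX$. This occurs in particular when $\oL$ is regularly varying at $\ell$ with index $-1$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{KM13} assumes $E|X|^p<\infty$ for some $p>2$. As there, convergence to the stated limits under the conditions on $\oL$ or $I$ needs only $X\in\mathcal X$.
\end{remark}

\begin{remark}
In the arXiv version of \cite{KM13}, part (iii) says that regular variation of $\oL$ with index $-1$ is also necessary. That assertion is false. If $\oL(x)=e^{-x}$, the law of large numbers gives $T_t\to EX$ as $t\to\infty$. For $\ell=0$ take $\Lambda=\sum_{n\ge1}2^nn^{-2}\delta_{2^{-n}}$. Then $I(x)\sim1/\log_2(1/x)$ is slowly varying at $0$, while $\oL$ is constant on each $[2^{-n-1},2^{-n})$. The condition on $I$ is the analog of a known condition for sums, see \cite{FJT}; compare also \cite{KM14}.
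\end{remark}

The second theorem needs no moment beyond the first.

\begin{theorem}\label{T2}
The following are equivalent.

(a) For every $X\in\mathcal X$, all subsequential limit laws of $T_t$ as $t\to\ell$ are continuous.

(b) $V_t$ is in the centered Feller class at $\ell$.

(c) $0<\liminf_{u\to1/\ell}\rho(u)\le\limsup_{u\to1/\ell}\rho(u)<1$.

\noindent When they hold, the limit laws in (a) have Lebesgue densities.
\end{theorem}

\begin{remark}
The equivalence of (a) and (b) is Theorem 2 of \cite{KM13}, and the existence of densities is their Remark 5. Condition (c) is a Laplace transform counterpart of the criteria of Maller and Mason \cite{MM09,MM10}, which we do not use.
\end{remark}

The main simplification is in Theorem \ref{T2}. The proof in \cite{KM13} goes through convergence of bivariate L\'evy triplets and a three-case analysis that rests on \cite{KM12} and on several compactness theorems of Maller and Mason. We observe instead that $\rho=E[We^{1-W}]$, where $W$ is a rescaled copy of $V_t$. If $\rho$ approaches $1$ or $0$, then $W$ concentrates at $1$ or on $\{0,\infty\}$, and each alternative quickly contradicts both (a) and (b). If $\rho$ does neither, one Fourier estimate gives both (a) and (b). Obtaining densities from such an estimate is an idea of Pruitt \cite{Pr}, also used in \cite{KM13}. The function $\Phi(u)-u\Phi'(u)$ in our estimate goes back at least to Jain and Pruitt \cite{JP}, and related bounds under scaling conditions appear in \cite{GLT}.

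For Theorem \ref{T1} we keep the strategy of \cite{Br,FJT,MZ,KM13}, which is to apply Karamata's theorem to a second moment. We compute this moment with Mecke's formula, as is customary for normalized jumps (see Pitman \cite{Pi03}). This removes the truncation argument in the Appendix of \cite{KM13} and the separate treatment of $\beta=1$.

Section 2 fixes a normalization and evaluates the second moment. Section 3 describes what happens along subsequences when (c) holds and when it fails. The two theorems are proved in Section 4.

\section{Preliminaries}

\subsection{A normalization and a representation}

The function $\Phi$ is concave and increases strictly and continuously from $0$ to $\oL(0+)$. For $t>1/\oL(0+)$ we can therefore define $u_t$ and $W_t$ by
\[
t\Phi(u_t)=1,\qquad W_t=u_tV_t.
\]
As $t$ runs through a neighborhood of $\ell$, $u_t$ runs through a neighborhood of $1/\ell$, and $t\to\ell$ if and only if $u_t\to1/\ell$. For $\lambda>0$,
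\begin{equation}\label{phi}
Ee^{-\lambda W_t}=e^{-\phi_t(\lambda)},\qquad
\phi_t(\lambda)=\frac{\Phi(\lambda u_t)}{\Phi(u_t)}=\exp\int_1^\lambda\rho(vu_t)\frac{\dd v}v .
\end{equation}
Since $\phi_t(1)=1$ and $\phi_t'(1)=\rho(u_t)$, evaluating and differentiating at $\lambda=1$ gives
\begin{equation}\label{key}
Ee^{-W_t}=e^{-1},\qquad E\big[W_te^{1-W_t}\big]=\rho(u_t).
\end{equation}

Fix $t$ and let $Y_1\ge Y_2\ge\cdots$ be the jumps of $V$ on $[0,t]$, followed by zeros if there are finitely many. The jumps form a Poisson process with intensity $t\Lambda$. Let $X_1,X_2,\dots$ be i.i.d.\ copies of $X$, independent of the jumps. The series $\sum X_jY_j$ converges absolutely, because $\sum|X_j|Y_j$ has conditional mean $V_tE|X|$ given the jumps. By the exponential formula for Poisson processes, $(\sum X_jY_j,\sum Y_j)$ has characteristic function (\ref{cf}). Hence we may take
\begin{equation}\label{rep}
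T_t=\sum_jp_jX_j,\qquad p_j=Y_j/V_t,\qquad\sum_jp_j=\mathbf 1\{V_t>0\}.
\end{equation}
By Jensen's inequality, as for any random weighted average (cf.\ \cite{Pi18}),
\begin{equation}\label{jensen}
Eh(T_t)\le Eh(X)\quad\text{for convex }h\ge0\text{ with }h(0)=0.
\end{equation}

\subsection{Regular variation and the second moment}

We use two classical facts from \cite{BGT}. In both, $a\in\{0,\infty\}$.

\smallskip
\noindent(K) \textit{Karamata's Tauberian theorem} (Theorems 1.7.1 and 1.7.1$'$). Let $G$ be nondecreasing and right continuous on $[0,\infty)$, with $G(0)=0$ and $\widehat G(z)=\int e^{-zs}G(\dd s)<\infty$ for $z>0$. Let $c,\gamma\ge0$ and let $L$ be slowly varying at $a$. Then $G(s)/(s^\gamma L(s))\to c$ as $s\to a$ if and only if $z^\gamma\widehat G(z)/L(1/z)\to c\,\Gamma(1+\gamma)$ as $z\to1/a$.

\smallskip
\noindent(M) \textit{Monotone densities} (Sections 1.5.6 and 1.7.3). Let $f\geq0$ be monotone and integrable near $0$, and let $\gamma>0$. Then $\int_0^xf$ is regularly varying at $a$ with index $\gamma$ if and only if $f$ is regularly varying at $a$ with index $\gamma-1$.

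\smallskip
The next lemma is standard.

\begin{lemma}\label{L1}
Let $\beta\in[0,1]$. Then $\rho(u)\to\beta$ as $u\to1/\ell$ if and only if $I$ is regularly varying at $\ell$ with index $1-\beta$. Regular variation of $\oL$ at $\ell$ with index $-\beta$ is sufficient for this, and it is necessary when $\beta<1$.
\end{lemma}

\noindent\textbf{Proof.} If $\rho\to\beta$, then (\ref{phi}) gives $\phi_t(\lambda)\to\lambda^\beta$; that is, $\Phi$ is regularly varying at $1/\ell$ with index $\beta$. Conversely, if the concave functions $\phi_t$ converge to $\lambda^\beta$, then $\rho(u_t)=\phi_t'(1)\to\beta$. Since $\Phi(u)=u\widehat I(u)$, the first claim follows from (K). For $\beta<1$ the second claim is (M). If $\oL$ has index $-1$, Fatou's lemma gives
\[
\frac{I(x)}{x\oL(x)}=\int_0^1\frac{\oL(vx)}{\oL(x)}\,\dd v\to\infty .
\]
Hence $0\le I(\lambda x)-I(x)\le(\lambda-1)x\oL(x)=o(I(x))$ for $\lambda>1$, and $I$ is slowly varying. \hfill$\Box$\medskip

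Put $R_t=\sum_jp_j^2\in[0,1]$ and
\begin{equation}\label{g}
g(u)=(1-\rho(u))\Phi(u)=\Phi(u)-u\Phi'(u)=\int_0^\infty\!\!\int_0^{uy}se^{-s}\,\dd s\,\Lambda(\dd y).
\end{equation}

\begin{proposition}\label{P1}
Let $\beta\in[0,1]$. Then $ER_t\to1-\beta$ as $t\to\ell$ if and only if $\rho(u)\to\beta$ as $u\to1/\ell$.
\end{proposition}

\noindent\textbf{Proof.} Mecke's formula (\cite{LP}, Theorem 4.1) gives, for measurable $f\ge0$,
\[
E\sum_{j:\,Y_j>0}f(Y_j,V_t)=t\int_0^\infty Ef(y,y+V_t)\,\Lambda(\dd y).
\]
Take $f(y,v)=y^2/v^2=\int_0^\infty uy^2e^{-uv}\,\dd u$. Since $g'(u)=u\int y^2e^{-uy}\Lambda(\dd y)$, Tonelli's theorem yields
\[
ER_t=t\int_0^\infty e^{-t\Phi(u)}g'(u)\,\dd u=t\,\widehat G(t),\qquad\text{where }
G(s)=\int_{\{\Phi\le s\}}g'(u)\,\dd u .
\]
As $g(0+)=0$, we have $tG(1/t)=tg(u_t)=1-\rho(u_t)$. Now apply (K) with $\gamma=1$, $L=1$, $c=1-\beta$ and $a=1/\ell$. \hfill$\Box$

\section{Two results along subsequences}

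We first look at the case in which condition (c) of Theorem \ref{T2} fails.

\begin{proposition}\label{P2}
If (c) fails, there is a sequence $t_k\to\ell$ such that $W_{t_k}\dto W$ in $[0,\infty]$, where either

(A) $W=1$ a.s., or

(B) $P\{W=0\}=e^{-1}$ and $P\{W=\infty\}=1-e^{-1}$.
\end{proposition}

\noindent\textbf{Proof.} Choose $t_k\to\ell$ with $\rho(u_{t_k})\to r\in\{0,1\}$. Since $[0,\infty]$ is compact, we may assume that $W_{t_k}\dto W$. The functions $e^{-w}$ and $\kappa(w)=we^{1-w}$ extend continuously to $[0,\infty]$, so (\ref{key}) gives $Ee^{-W}=e^{-1}$ and $E\kappa(W)=r$. Now $0\le\kappa\le1$, the value $1$ is taken only at $w=1$, and the value $0$ only at $w=0$ and $w=\infty$. Thus $r=1$ gives (A) and $r=0$ gives (B). \hfill$\Box$\medskip

When (c) holds, the limits are smooth.

\begin{proposition}\label{P3}
Assume (c) and let $X\in\mathcal X$. Every sequence $t_k\to\ell$ has a subsequence along which $(u_tU_t,u_tV_t)$ converges in distribution to a vector with a $C^\infty$ density on $\mathbb R^2$.
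\end{proposition}

\noindent\textbf{Proof.} Choose $\delta>0$ with $\delta\le\rho\le1-\delta$ near $1/\ell$. By (\ref{phi}), for each fixed $\lambda>0$ and all $t$ near $\ell$,
\begin{equation}\label{potter}
\phi_t(\lambda)\le\lambda^\delta\ \text{ if }\lambda\le1,\qquad\phi_t(\lambda)\ge\lambda^\delta\ \text{ if }\lambda\ge1.
\end{equation}
The first bound gives $P\{W_t>1/\lambda\}\le2E(1-e^{-\lambda W_t})\le2\lambda^\delta$, so the sequence $W_{t_k}$ is tight. Also $E|T_t|\le E|X|$ by (\ref{jensen}). Hence $(u_tU_t,u_tV_t)=(T_tW_t,W_t)$ converges in distribution along a subsequence. Let $\chi$ be the characteristic function of the limit.

Put $M=(4/\delta)^{1/\delta}$. For all $v\ge0$,
\[
\int_0^{Mv}se^{-s}\,\dd s\le\min\Big(\frac{M^2v^2}2,1\Big)\le2M^2(1-\cos v)+2(1-e^{-v}),
\]
because $1-\cos v\ge v^2/4$ for $v\le1$ and $2(1-e^{-v})>1$ for $v>1$. Set $v=uy$ and integrate against $\Lambda(\dd y)$. With (\ref{g}) and (\ref{potter}) we get, for $u$ near $1/\ell$,
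\[
4\Phi(u)=\delta M^\delta\Phi(u)\le\delta\Phi(Mu)\le g(Mu)\le2M^2\re\Psi(u)+2\Phi(u).
\]
Therefore $\re\Psi(u)\ge M^{-2}\Phi(u)$ near $1/\ell$. Since $\re\Psi$ is even and nonnegative, the second bound in (\ref{potter}) shows that
\[
\liminf_{t\to\ell}\,t\re\Psi(\theta u_t)\ge M^{-2}(|\theta|^\delta-1)\quad\text{for every real }\theta.
\]
By (\ref{cf}) and Fatou's lemma,
\[
|\chi(\theta_1,\theta_2)|\le\exp\big\{M^{-2}\big(1-E|\theta_1X+\theta_2|^\delta\big)\big\}.
\]
The function $E|\theta_1X+\theta_2|^\delta$ is continuous and homogeneous of degree $\delta$. It is positive on the unit circle because $X$ is nondegenerate. So it is at least $c(\theta_1^2+\theta_2^2)^{\delta/2}$ for some $c>0$. Thus $\chi$ decays faster than any power, and Fourier inversion gives a $C^\infty$ density. \hfill$\Box$

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{T1}}

\textit{Necessity.} Suppose that $T_t\dto T$. Taking $h(x)=(x^2-K)^+$ with $K>0$ in (\ref{jensen}) shows that the variables $T_t^2$ are uniformly integrable, so $ET_t^2\to ET^2$. Conditioning on the jumps in (\ref{rep}) gives
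\[
ET_t^2=(EX)^2P\{V_t>0\}+\Var(X)\,ER_t .
\]
Since $\Var X>0$, it follows that $ER_t\to1-\beta$ for some $\beta\in[0,1]$, and (\ref{second}) holds. By Proposition \ref{P1}, $\rho(u)\to\beta$.

\medskip
\noindent\textit{Sufficiency for $\beta=0$.} As for sums \cite{Br}, the largest jump dominates. We have $T_t-X_1=\sum_{j\ge2}p_jX_j-(1-p_1)X_1$ and $R_t\le p_1$. By Proposition \ref{P1},
\[
E|T_t-X_1|\le2E|X|\,E(1-p_1)\le2E|X|\,(1-ER_t)\to0 .
\]
Hence $T_t\dto X$.

\medskip
\noindent\textit{Sufficiency for $0<\beta\le1$.} By (\ref{phi}), $Ee^{-\lambda W_t}\to e^{-\lambda^\beta}$. So $W_t$ converges in distribution to a strictly positive variable with characteristic function $\exp\{-(-\ii\theta)^\beta\}$, where the principal branch is used. The characteristic functions $\exp\{-t\Psi(\theta u_t)\}$ converge locally uniformly to this zero-free limit. Their continuous logarithms therefore converge as well (\cite{Sa}, Lemma 7.7):
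\[
t\Psi(\theta u_t)\to(-\ii\theta)^\beta .
\]
For $v\geq0$ we have $|1-e^{\ii\theta v}|\le(2+|\theta|)\min(1,v)\le(4+2|\theta|)(1-e^{-v})$, and so $|t\Psi(\theta u_t)|\le4+2|\theta|$. Dominated convergence in (\ref{cf}) and L\'evy's continuity theorem now give $(u_tU_t,u_tV_t)\dto(U,V)$, where
\[
Ee^{\ii\theta_1U+\ii\theta_2V}=\exp\big\{-E\big[(-\ii(\theta_1X+\theta_2))^\beta\big]\big\}.
\]
Since $V>0$ a.s., $T_t\dto T=U/V$. If $\beta=1$, then $(U,V)=(EX,1)$ and $T=EX$.

If $\beta<1$, fix $x$. For $s>0$ we have $Ee^{\ii s(U-xV)}=\exp\{-(a+\ii b)s^\beta\}$, with
\[
a=\cos\frac{\pi\beta}2\,E|x-X|^\beta>0,\qquad b=\sin\frac{\pi\beta}2\,E\big(|x-X|^\beta\sgn(x-X)\big).
\]
This characteristic function is integrable, so $U-xV$ has a continuous law. For such a variable $Z$, the inversion formula of Gil-Pelaez \cite{GP} reads $P\{Z\le0\}=\frac12-\frac1\pi\int_0^\infty s^{-1}\operatorname{Im}Ee^{\ii sZ}\,\dd s$. Hence
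\[
P\{T\le x\}=\frac12+\frac1\pi\int_0^\infty e^{-as^\beta}\sin(bs^\beta)\frac{\dd s}s=\frac12+\frac1{\pi\beta}\arctan\frac ba,
\]
which is (\ref{cdf}).

Finally, by (\ref{second}) the conditions on $ET^2$ in (i), (ii) and (iii) mean $0<\beta<1$, $\beta=0$ and $\beta=1$, respectively. Lemma \ref{L1} turns these into the stated conditions on $\oL$ and $I$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}

\textit{(c) implies (a) and (b).} Let $X\in\mathcal X$ and $t_k\to\ell$. By Proposition \ref{P3}, $(u_tU_t,u_tV_t)\dto(U,V)$ along a subsequence, where $(U,V)$ has a density. In particular $V$ is nondegenerate, so (b) holds with $B(t)=1/u_t$. Moreover $V>0$ a.s., so $T_t\dto U/V$ along the same subsequence. The ratio $U/V$ has a density, since the preimage of a Lebesgue null set under $(u,v)\mapsto u/v$ is null. Thus every subsequential limit of $T_t$ has a density, and (a) holds.

\medskip
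For the two remaining implications, suppose that (c) fails and take $t_k$ from Proposition \ref{P2}.

\medskip
\noindent\textit{Then (a) fails.} Let $P\{X=0\}=P\{X=1\}=1/2$. By (\ref{cf}), the vector $(U_{2t},V_{2t}-U_{2t})$ has characteristic function $\exp\{-t\Psi(\theta_1)-t\Psi(\theta_2)\}$, so its coordinates are independent copies of $V_t$. Hence
\[
T_{2t}\deq\frac{W_t}{W_t+W_t'},
\]
where $W_t'$ is an independent copy of $W_t$. In case (A), $T_{2t_k}\dto1/2$. In case (B), for every $\varepsilon>0$,
\[
P\{T_{2t_k}\le\varepsilon\}\ge P\{W_{t_k}<1\}\,P\{W_{t_k}'>1/\varepsilon\}\to e^{-1}(1-e^{-1}).
\]
The variables $T_{2t_k}$ lie in $[0,1]$, so they have a subsequential limit, and it has an atom at $0$.

\medskip
\noindent\textit{Then (b) fails.} Suppose that (b) holds with norming function $B$. In case (A), $V_{t_k}/B(t_k)=c_kW_{t_k}$ with constants $c_k$, and $W_{t_k}\to1$ in probability. Every subsequential limit is then degenerate, a contradiction.

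In case (B), note first that there is an $\varepsilon>0$ with $t\Phi(1/B(t))>\varepsilon$ for all $t$ near $\ell$. Otherwise $Ee^{-V_t/B(t)}\to1$ along some sequence, and $V_t/B(t)$ would have the degenerate limit $0$. Put $s_k=\varepsilon t_k$. For large $k$ we have $s_k\Phi(1/B(s_k))>\varepsilon=s_k\Phi(u_{t_k})$, and therefore $1/B(s_k)>u_{t_k}$. Consequently, for every $\lambda>0$,
\[
Ee^{-\lambda V_{s_k}/B(s_k)}\le Ee^{-\lambda u_{t_k}V_{s_k}}=\big(Ee^{-\lambda W_{t_k}}\big)^\varepsilon\to e^{-\varepsilon}.
\]
By (b), $V_{s_k}/B(s_k)$ has a finite subsequential limit $Z$. It satisfies $Ee^{-\lambda Z}\le e^{-\varepsilon}$ for all $\lambda>0$, which is impossible as $\lambda\searrow0$. \hfill$\Box$

\end{document}
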